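\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A global normal form and uniform envelope formulas for continuous-wave four-wave mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hesketh reduced generic trajectories of continuous-wave four-wave mixing to a parameter-free normal form, using a local square-root normalisation built from a root of a quartic.
We reach the same normal form globally, by a cubic polynomial substitution followed by a nowhere-vanishing gauge.
No root of the quartic is needed, and the elliptic curve may be singular.
Unless one combination of the Kerr coefficients equals $\pm2$, the transformation applies to every nonzero physical field at all propagation distances and, for nonzero phase mismatch, to every complex trajectory.
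We also give envelope formulas for all coefficients and all initial data, in terms of entire functions that require no inversion of an elliptic integral.
Finally, outside the same two coefficient values, we prove that no algebraic map to the normal form can be canonical on the reduced phase space.
The substitution extends to three-wave mixing with Kerr terms and to coherent couplers.
\end{abstract}

\section{Introduction}

In four-wave mixing (FWM), two optical waves exchange photons with two others through the Kerr response of a fibre.
The same response shifts their phases, and the competition between these effects governs parametric amplifiers and wavelength converters once the pumps are depleted \cite{Agrawal}.

The continuous-wave equations have long been known to be solvable by quadratures.
The powers were found by Chen and Snyder \cite{ChenSnyder} and Chen \cite{Chen}, and the phases by Marhic \cite{Marhic}.
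Leblanc \cite{Leblanc} classified the steady, periodic and aperiodic branches of a wave quartet.
Odzijewicz and Wawreniuk \cite{OW} studied the Hamiltonian reduction of a resonant model and its quantum counterpart.

The closest work to ours is that of Hesketh \cite{H1}.
He expressed the complex envelopes through Weierstrass functions and mapped each generic trajectory to a single parameter-free system with meromorphic solutions.
His envelope formulas assume a nonsingular curve and nonzero initial fields, and their constants are found by inverting $\wp$.
His transformation requires a simple root $\lambda_1$ of a quartic that varies with the trajectory, subject to further nonvanishing conditions.
It is local: it involves a square root and is singular where the power coordinate reaches $\lambda_1$.
That paper does not decide whether the reduction can be made canonical.
The subsequent treatments of couplers \cite{H2}, hyperelliptic systems \cite{H3} and multiwave systems \cite{H4} also reconstruct solutions under genericity or regularity assumptions.

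Our purpose is to remove these restrictions for FWM.
The target system and the use of reciprocal gauges come from \cite{H1}, where the gauged normal-form modes are also shown to satisfy Lam\'e's equation.
We use the classical root-free passage from a quartic to a cubic \cite[Chapter~10]{Mordell}, which is a stationary analogue of Miura's map \cite{Miura}.
The parametrisation $b_2=\kappa+\kappa^{-1}$ below is suggested by the spectral curves of twisted spin chains; compare \cite{GMMM}.
The new ingredient is a polynomial lift of that scalar passage to all eight mode equations.

\subsection{Our contribution}

We prove three results.
\begin{enumerate}
\item We give the envelopes for all complex coefficients and initial data, including unseeded modes, separatrices and quartics of reduced degree (Theorem~\ref{thm:sol}).
Their ingredients depend holomorphically on the data, and no elliptic integral has to be inverted.
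For the powers alone, an initial-value formula of this kind goes back to Weierstrass \cite[\S20.6]{WW}.

\item We construct a global transformation to the normal form and list the trajectories to which it does not apply (Theorem~\ref{thm:nf}).
This is our main result.
For the usual fibre coefficients, the zero field is the only physical exception.

\item We show that the loss of the symplectic structure cannot be avoided by any algebraic map of the reduced phase space (Theorem~\ref{thm:nogo}).
\end{enumerate}

\section{The four-wave mixing system}

We start from the normalised equations of \cite[Section~3]{H1}.
For $j=1,\dots,4$ put
\[
I_j=u_jv_j,\qquad X=\prod_k u_k,\qquad Y=\prod_k v_k,\qquad
X_j=\prod_{k\ne j}u_k,\qquad Y_j=\prod_{k\ne j}v_k .
\]
With primes denoting $d/dz$, the system is
\begin{equation}\label{eq:sys}
u_j'=-\omega_ju_j+Y_j,\qquad v_j'=\omega_jv_j-X_j,\qquad
\omega_j=a_j+\sum_k a_{j,k}I_k ,
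\end{equation}
where $a_j$ and $a_{j,k}=a_{k,j}$ are complex constants.
Here $\omega_j$ denotes a phase rate, not an optical frequency.

The fibre equations are the invariant real case
\begin{equation}\label{eq:phys}
a_j\in i\mathbb R,\qquad a_{j,k}\in\mathbb R,\qquad v_j=-is_ju_j^*,\qquad (s_1,s_2,s_3,s_4)=(1,1,-1,-1),
\end{equation}
which we call \emph{physical}.
In that case $u_1,u_2,v_3,v_4$ are the four optical envelopes, up to constant factors and carrier phases.
The phase mismatch $\Delta k$ is given by $\sum_ja_j=i\Delta k$.

The normal form of \cite{H1} is
\begin{equation}\label{eq:nf}
\frac{d\tilde u_j}{d\xi}=-\Bigl(1-\frac{\tilde I_j}{4}\Bigr)\tilde u_j-\frac{\tilde Y_j}{4},\qquad
\frac{d\tilde v_j}{d\xi}=\Bigl(1-\frac{\tilde I_j}{4}\Bigr)\tilde v_j+\frac{\tilde X_j}{4}.
\end{equation}
A tilde or bar on $I_j,X_j,Y_j$ means the same product of the correspondingly marked modes.
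Bars never denote complex conjugation.

\section{Conserved quantities}

Here we recall the scalar reduction, in a form that holds on every trajectory.
Equation \eqref{eq:sys} gives $I_j'=Y-X$ for all $j$.
With $\rho=-\frac14\sum_jI_j$ we therefore have
\begin{equation}
I_j=\gamma_j-\rho,\qquad \sum_j\gamma_j=0,\qquad \rho'=X-Y,\qquad
XY=P(\rho):=\prod_j(\gamma_j-\rho),
\end{equation}
with constant $\gamma_j$. Define
\begin{equation}\label{eq:b}
b_2=\frac12\sum_{j,k}a_{j,k},\qquad
b_1=-\sum_ja_j-\sum_{j,k}a_{j,k}\gamma_k,\qquad
\Lambda_j=\sum_ka_{j,k}-\frac{b_2}{2},
\end{equation}
and $Q(\rho)=b_0+b_1\rho+b_2\rho^2$.
Writing polynomial derivatives as subscripts, we have $\sum_j\omega_j=-Q_\rho$ and
\begin{equation}\label{eq:XY}
X'=Q_\rho X-P_\rho,\qquad Y'=-Q_\rho Y+P_\rho,\qquad
\omega_j'=-\bigl(\Lambda_j+\tfrac12b_2\bigr)\rho'.
\end{equation}
Thus $X+Y=Q(\rho)$ for a suitable constant $b_0$, which is the Hamiltonian plus a function of the $\gamma_j$.
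It follows that
\begin{equation}\label{eq:F}
\rho'^2=F(\rho),\qquad \rho''=\tfrac12F_\rho(\rho),\qquad
F=Q^2-4P=\sum_{l=0}^4d_l\rho^l .
\end{equation}
The invariants of this quartic are
\begin{equation}\label{eq:g}
g_2=d_0d_4-\frac{d_1d_3}{4}+\frac{d_2^2}{12},\qquad
g_3=\frac{d_0d_2d_4}{6}-\frac{d_0d_3^2+d_1^2d_4}{16}+\frac{d_1d_2d_3}{48}-\frac{d_2^3}{216}.
\end{equation}

Choose numbers $\kappa,\ell$ and $\delta$ with
\begin{equation}\label{eq:kappa}
\kappa+\ell=b_2,\qquad \kappa\ell=1,\qquad \delta=\kappa-\ell .
\end{equation}
Then $\delta^2=b_2^2-4=d_4$.
These numbers depend only on the medium.
For equal overlaps and closely spaced frequencies, $b_2\simeq-1$ \cite[Section~8]{H1}.

On a physical trajectory, $I_j=-is_j|u_j|^2$. Hence
\begin{equation}\label{eq:N}
b_1\in i\mathbb R,\qquad \gamma_1+\gamma_2=-\tfrac i2\mathcal N,\qquad \mathcal N:=\sum_j|u_j|^2 .
\end{equation}
In particular $\mathcal N$ is conserved, so physical solutions exist for all real $z$.

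\section{Solutions for modal powers in terms of one entire function}

We first solve for $\rho$ without factorising $F$. Put
\begin{equation}\label{eq:W}
W_\pm=\frac{F_{\rho\rho}(\rho)}{24}\pm\frac{\delta}{2}\rho' .
\end{equation}
Both functions satisfy
\begin{equation}\label{eq:wp}
W''=6W^2-\tfrac12g_2,\qquad W'^2=4W^3-g_2W-g_3 .
\end{equation}
To check this at a given $z$, translate $\rho$ so that it vanishes there; this leaves $d_4,g_2,g_3$ unchanged.
Then \eqref{eq:F} gives $\rho'^2=d_0$ and
\[
W_\pm=\frac{d_2}{12}\pm\frac{\delta\rho'}{2},\qquad
W_\pm'=\frac{d_3\rho'\pm\delta d_1}{4},\qquad
W_\pm''=d_0d_4+\frac{d_1d_3}{8}\pm\frac{\delta d_2\rho'}{2},
\]
and substitution turns \eqref{eq:wp} into \eqref{eq:g}.

For any $(x,y,g_2)\in\mathbb C^3$, let $W$ solve the first equation in \eqref{eq:wp} with $W(0)=x$ and $W'(0)=y$.
Define $\tau(z;x,y)$ by
\[
(\log\tau)''=-W,\qquad \tau(0)=1,\qquad \tau'(0)=0,
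\]
suppressing the dependence on $g_2$. Then
\begin{equation}\label{eq:tau}
\tau\tau''''-4\tau'\tau'''+3\tau''^2=\frac{g_2}{2}\tau^2,\qquad
\tau=1-\frac x2z^2-\frac y6z^3+\frac{g_2-6x^2}{48}z^4+\cdots .
\end{equation}
This bilinear equation determines each Taylor coefficient recursively as a polynomial in $x,y,g_2$.

The function $\tau$ is classical.
Put $g_3=4x^3-g_2x-y^2$, and read $\wp,\zeta,\sigma$ as their trigonometric or rational degenerations when $g_2^3=27g_3^2$.
If $(x,y)$ is a smooth point of the Weierstrass cubic, it equals $(\wp(a),\wp'(a))$ for some $a$, and $W=\wp(z+a)$.
If it is a singular point, then $W\equiv x$.
In these two cases, respectively,
\begin{equation}\label{eq:tau-sigma}
\tau=\frac{\sigma(z+a)}{\sigma(a)}e^{-z\zeta(a)}
\qquad\text{or}\qquad
\tau=e^{-xz^2/2}.
\end{equation}
So $\tau$ is entire in $z$, and the series \eqref{eq:tau} evaluates it everywhere without knowledge of $a$.
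It is the numerator of the genus-one Baker--Akhiezer function; see \cite{BB} for expansions of that function with polynomial coefficients.

For the dependence on parameters we use Hartogs' lemma \cite[Section~2.2]{Hormander}: a function holomorphic near $\{0\}\times\mathbb C^n$, and entire in the first variable for each fixed value of the others, is entire on $\mathbb C^{n+1}$.
Thus $\tau$ is jointly entire in $(z,x,y,g_2)$.

Now set
\[
\tau_\pm(z)=\tau\bigl(z;W_\pm(0),W_\pm'(0)\bigr),\qquad
R(z)=\int_0^z\bigl(\rho(t)-\rho(0)\bigr)\,dt .
\]
Integrating $W_+-W_-=\delta\rho'$ twice gives
\begin{equation}\label{eq:ratio}
\tau_-/\tau_+=e^{\delta R}.
\end{equation}
When $\delta=0$ we have $W_+=W_-=W$, and \eqref{eq:F} gives $(\rho')''=12W\rho'$.
This is the linearisation of $W''=6W^2-g_2/2$, so $\rho'=(\rho'(0)\partial_x+\rho''(0)\partial_y)W$.
Altogether,
\begin{equation}\label{eq:R}
R=\begin{cases}
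\delta^{-1}\log(\tau_-/\tau_+), & \delta\ne0,\\[3pt]
-\bigl(\rho'(0)\partial_x+\rho''(0)\partial_y\bigr)\log\tau\,\big|_{(x,y)=(W(0),W'(0))}, & \delta=0 .
\end{cases}
\end{equation}
On every trajectory the modal powers are $I_j(z)=I_j(0)-R'(z)$.

\section{Solutions for modes with arbitrary initial data}

We next show that a gauge alone, with no normalisation, turns each mode into a solution of Lam\'e's equation.
We then identify that solution.

\subsection{A linear equation for each mode}

Fix $j$ and write $u=u_j$ and $I=I_j$.
Since $\rho=\gamma_j-I$, there are constants $q_0,q_1,e_1,e_2,e_3$ such that
\[
Q=q_0-q_1I+b_2I^2,\qquad \Pi:=X_jY_j=I^3+e_1I^2+e_2I+e_3 .
\]
From $F=Q^2-4I\Pi$ we obtain
\begin{equation}\label{eq:2W}
2W_+=\delta\rho'+\delta^2I^2-(b_2q_1+2e_1)I+\frac D6,\qquad D=q_1^2+2b_2q_0-4e_2 .
\end{equation}
Define
\[
\eta=\tfrac12Q_\rho+\ell I=\tfrac12q_1-\kappa I,\qquad
G=\int_0^z(\omega_j+\eta)\,dt,\qquad \psi=e^Gu .
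\]
Equation \eqref{eq:sys} gives $Y_j'=-(Q_\rho+\omega_j)Y_j-\Pi_Iu$. Therefore
\[
\psi'=e^G(\eta u+Y_j),\qquad
\psi''=e^G\bigl[(\kappa\rho'+\eta^2-\Pi_I)u+2\ell IY_j\bigr].
\]
Now $IY_j=uY$ and $2Y=Q-\rho'$, so $\psi''=(\delta\rho'+\eta^2+\ell Q-\Pi_I)\psi$.
Expand this in $I$, use $\kappa^2+\ell b_2-3=\delta^2$, and compare with \eqref{eq:2W}. The result is
\begin{equation}\label{eq:lame}
\psi''=(2W_++E)\psi,\qquad E=\frac{D}{12}-\frac{\delta q_0}{2}.
\end{equation}

\subsection{Identifying the solution}

Suppose $u\not\equiv0$. Write $W=W_+$ and $\mu=\psi'/\psi=\eta+Y_j/u$.
Substituting $\rho'=2X-Q$ into \eqref{eq:2W} gives
\[
W-E=\delta X-I(c+\ell\delta I),\qquad c=\ell q_1+e_1 .
\]
Differentiate this using $I'=Y-X$ and $X'=Q_\rho X+\Pi+I\Pi_I$.
Since $IY_j/u=Y$ and $XY_j/u=\Pi$, we find
\[
W'-2\mu(W-E)=c(X+Y)+\delta(I\Pi_I-\Pi)+I(q_1-2\kappa I)(c+\ell\delta I).
\]
After replacing $X+Y$ by $Q$, the coefficients of $I$, $I^2$ and $I^3$ on the right are
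\[
-cq_1+cq_1,\qquad c(b_2-2\kappa)+\delta(e_1+\ell q_1),\qquad 2\delta-2\kappa\ell\delta .
\]
All three vanish. Hence
\begin{equation}\label{eq:K}
W'=K+2\mu(W-E),\qquad K=cq_0-\delta e_3 .
\end{equation}

Put $Z=W-\mu'$. By \eqref{eq:lame}, $Z=\mu^2-W-E$.
We claim that, as polynomials in an indeterminate $t$,
\begin{equation}\label{eq:chord}
4t^3-g_2t-g_3-\bigl(K+2\mu(t-E)\bigr)^2=4(t-W)(t-E)(t-Z).
\end{equation}
The coefficients of $t^3$ and $t^2$ agree.
Both sides vanish at $t=W$, by \eqref{eq:wp} and \eqref{eq:K}.
Their $t$-derivatives also agree there, because differentiating \eqref{eq:K} gives
\[
6W^2-\tfrac12g_2-2\mu W'=2(W-Z)(W-E).
\]
This proves \eqref{eq:chord}.

Differentiating $Z=\mu^2-W-E$ gives
\[
Z'=-K-2\mu(Z-E),\qquad Z''=2(Z-W)(Z-E)-2\mu Z'.
\]
Evaluating \eqref{eq:chord} and its $t$-derivative at $t=Z$ now shows that $Z$ satisfies both equations in \eqref{eq:wp}.

Consider $f=\psi\tau_+$, for which $(\log f)''=\mu'-W=-Z$.
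If $u(0)\ne0$, the definition of $\tau$ gives
\[
f=u(0)e^{\mu(0)z}\,\tau\bigl(z;Z(0),Z'(0)\bigr).
\]
If $u(0)=0$ and $u'(0)\ne0$, then \eqref{eq:lame} gives $f=u'(0)z+O(z^3)$.
In that case $Z$ has a pole at $0$, so $Z=\wp(z)$ and $f=u'(0)\sigma(z)$.
The last formula also holds when $u(0)=u'(0)=0$, since \eqref{eq:lame} then forces $\psi\equiv0$.

It remains to remove the gauge.
By \eqref{eq:XY}, $G=G'(0)z+(\delta/2-\Lambda_j)R$.
By \eqref{eq:ratio}, $\tau_+e^{\delta R/2}=\sqrt{\tau_+\tau_-}$.
Substituting these into $u=e^{-G}f/\tau_+$ and $\mu=u'/u+G'$ proves our first result.

\begin{theorem}\label{thm:sol}
For all complex coefficients and initial data, the solution of \eqref{eq:sys} is
\begin{equation}\label{eq:sol}
u_j(z)=\frac{N_j(z)\,e^{\Lambda_jR(z)}}{\sqrt{\tau_+(z)\tau_-(z)}},
\end{equation}
where $R$ is given by \eqref{eq:R}, the square root equals $1$ at $z=0$, and
\begin{align}
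N_j&=\begin{cases}
u_j(0)\,e^{zu_j'(0)/u_j(0)}\,\tau\bigl(z;Z_j(0),Z_j'(0)\bigr), & u_j(0)\ne0,\\[3pt]
Y_j(0)\,e^{z\left[\frac12\sum_k\omega_k(0)-\omega_j(0)\right]}\,\sigma(z;g_2,g_3), & u_j(0)=0,
\end{cases}\label{eq:num}\\
Z_j&=\tfrac1{24}F_{\rho\rho}(\rho)+\Lambda_j\rho'-(u_j'/u_j)'.\notag
\end{align}
The $v_j$ follow from the symmetry $(u,v,z)\mapsto(v,u,-z)$ of \eqref{eq:sys}.
The formulas hold along every path from $0$ that avoids the zeros of $\tau_+\tau_-$.
\end{theorem}

All constants in the theorem are rational in the initial data, the coefficients and $\delta$, because \eqref{eq:sys} supplies the derivatives at $0$.
A zero of $\tau_\pm$ is a pole of $W_\pm$, and hence a point where the solution itself is unbounded.
Physical trajectories therefore meet no such zero for real $z$.

The two lines of \eqref{eq:num} are values of one analytic function.
Indeed, near $z=0$ the expression $N_j=u_j\sqrt{\tau_+\tau_-}\,e^{-\Lambda_jR}$ is holomorphic in $z$, the initial data and the coefficients.
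By \eqref{eq:num} and Hartogs' lemma, it is jointly entire in all of them.

\section{Transforming globally to the normal form}\label{sec:nf}

We now turn to the main result.
Equation \eqref{eq:lame} suggests that four of the eight variables need only a gauge.
We keep $u_1,u_2,v_3,v_4$ and add cubic corrections to their partners.

\subsection{A cubic substitution}\label{sec:cubic}

To cover systems with fewer modes at the same time, we insert constant weights $w_j$:
\begin{equation}\label{eq:wsys}
u_j'=-\omega_ju_j+w_jY_j,\qquad v_j'=\omega_jv_j-w_jX_j .
\end{equation}
For numbers $\kappa,\ell$ with $\kappa\ell=1$, put
\[
S_{12}=\ell(w_2I_1+w_1I_2),\qquad S_{34}=\kappa(w_4I_3+w_3I_4),\qquad
\delta=\kappa w_3w_4-\ell w_1w_2 .
\]
Our only assumption is that
\begin{equation}\label{eq:mdef}
m:=S_{12}+S_{34}-\sum_j\omega_j
\end{equation}
is a nonzero constant along the trajectory.
For FWM we take all $w_j=1$ and $\kappa,\ell$ as in \eqref{eq:kappa}.
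Then $m$ is automatically constant:
\begin{equation}\label{eq:m}
m=b_1-\delta(\gamma_1+\gamma_2).
\end{equation}

Let $\epsilon=\delta/m$ and $B=v_1v_2-\kappa u_3u_4$. The substitution is
\begin{equation}\label{eq:map}
\begin{aligned}
\bar u_1&=u_1, &\qquad \bar v_1&=\ell(w_2v_1+\epsilon Bu_2),\\
\bar u_2&=u_2, & \bar v_2&=\ell(w_1v_2+\epsilon Bu_1),\\
\bar u_3&=\kappa w_4u_3+\epsilon Bv_4, & \bar v_3&=v_3,\\
\bar u_4&=\kappa w_3u_4+\epsilon Bv_3, & \bar v_4&=v_4 .
\end{aligned}
\end{equation}
We shall show that
\begin{equation}\label{eq:barsys}
\bar u_j'=-\bar\omega_j\bar u_j+\kappa\bar Y_j,\qquad
\bar v_j'=\bar\omega_j\bar v_j-\ell\bar X_j,\qquad
\bar\omega_j=\omega_j+\begin{cases}\epsilon Bv_3v_4, & j=1,2,\\ \ell\epsilon Bu_1u_2, & j=3,4.\end{cases}
\end{equation}
By the symmetries $1\leftrightarrow2$ and $3\leftrightarrow4$, it suffices to treat $j=1$ and $j=3$.

The equation for $\bar u_1$ follows by inserting $w_1v_2=\kappa\bar v_2-\epsilon Bu_1$ into that for $u_1$.
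The equation for $\bar v_3$ follows by inserting $w_3u_4=\ell(\bar u_4-\epsilon Bv_3)$ into that for $v_3$.

For the other two, differentiate $B$:
\[
B'=(\omega_1+\omega_2-S_{34})v_1v_2-\kappa(S_{12}-\omega_3-\omega_4)u_3u_4 .
\]
By \eqref{eq:mdef}, this can be written in either of the forms
\begin{equation}\label{eq:Bprime}
B'=(\omega_1+\omega_2-S_{34})B-\kappa mu_3u_4
=(S_{12}-\omega_3-\omega_4)B-mv_1v_2 .
\end{equation}
The first form, with $\epsilon m=\delta$ and $w_1w_2+\kappa\delta=\kappa^2w_3w_4$, gives
\[
\kappa\bar v_1'=\omega_1\kappa\bar v_1-\kappa^2w_3w_4X_1-\epsilon Bu_2S_{34}+\epsilon Bw_2v_1v_3v_4 .
\]
Multiplying out \eqref{eq:map} gives
\[
\bar X_1=\kappa^2w_3w_4X_1+\epsilon Bu_2S_{34}+\epsilon^2B^2u_2v_3v_4 .
\]
The sum of these equations is $\kappa\bar v_1'+\bar X_1=\bar\omega_1\kappa\bar v_1$, as required.
Similarly, the second form in \eqref{eq:Bprime} and the product of the barred modes give
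\begin{align*}
\bar u_3'&=-\omega_3\bar u_3+\ell w_1w_2Y_3+\epsilon Bv_4S_{12}-\epsilon Bw_4u_1u_2u_3,\\
\kappa\bar Y_3&=\ell w_1w_2Y_3+\epsilon Bv_4S_{12}+\ell\epsilon^2B^2u_1u_2v_4 .
\end{align*}
Their difference is $\bar u_3'-\kappa\bar Y_3=-\bar\omega_3\bar u_3$.
This proves \eqref{eq:barsys}.

Finally, $\sum_j\bar I_j=S_{12}+S_{34}+2\epsilon B(\ell u_1u_2+v_3v_4)$, and therefore
\begin{equation}\label{eq:sum}
\sum_j\bar\omega_j=\sum_j\bar I_j-m .
\end{equation}
The Kerr coefficients now enter the total phase rate only through the constant $m$.

\subsection{Removing the remaining parameters}\label{sec:scale}

Define
\[
\theta_j(z)=\int_0^z\Bigl(\bar\omega_j-\bar I_j+\frac m4\Bigr)dt,\qquad
(p_1,p_2,p_3,p_4)=\Bigl(\ell,\,1,\,\frac{16}{m},\,\frac{16}{m}\Bigr),
\]
and set
\begin{equation}\label{eq:tilde}
\tilde u_j=p_je^{\theta_j}\bar u_j,\qquad
\tilde v_j=\frac{16}{mp_j}e^{-\theta_j}\bar v_j,\qquad
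\xi=-\frac{mz}{4}.
\end{equation}
By \eqref{eq:sum}, $\sum_j\theta_j=0$. Hence
\[
\bar I_j=\frac m{16}\tilde I_j,\qquad
p_je^{\theta_j}\kappa\bar Y_j=\frac m{16}\tilde Y_j,\qquad
\frac{16}{mp_j}e^{-\theta_j}\ell\bar X_j=\frac m{16}\tilde X_j .
\]
Equation \eqref{eq:barsys} becomes
\[
\tilde u_j'=\frac m4\Bigl[\Bigl(1-\frac{\tilde I_j}{4}\Bigr)\tilde u_j+\frac{\tilde Y_j}{4}\Bigr],\qquad
\tilde v_j'=-\frac m4\Bigl[\Bigl(1-\frac{\tilde I_j}{4}\Bigr)\tilde v_j+\frac{\tilde X_j}{4}\Bigr].
\]
In the variable $\xi$ this is exactly \eqref{eq:nf}.

For FWM the gauge can be evaluated explicitly.
With $h_0=b_0-\ell\gamma_1\gamma_2-\kappa\gamma_3\gamma_4$, we have
\[
B(v_3v_4-\ell u_1u_2)=X+Y-\ell I_1I_2-\kappa I_3I_4=m\rho+h_0 .
\]
Using also $\kappa^{-s_j}=(b_2-s_j\delta)/2$ and \eqref{eq:XY}, we obtain
\begin{equation}\label{eq:theta}
\theta_j'=\omega_j-\kappa^{-s_j}I_j+\frac m4+s_j(\delta\rho+\epsilon h_0),\qquad
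\theta_j=\theta_j'(0)z+\Bigl(\frac{s_j\delta}{2}-\Lambda_j\Bigr)R .
\end{equation}

\subsection{Domain and inversion}

The map \eqref{eq:map} is polynomial, and each $\theta_j$ is the integral of a polynomial in the modes.
The transformation is therefore regular wherever the solution is.
Its only requirement is $m\ne0$.

Relabelling the modes replaces \eqref{eq:m} by any of the six numbers $b_1-\delta(\gamma_j+\gamma_k)$ with $j<k$.
The numbers for complementary pairs add up to $2b_1$.
So all six vanish exactly when $b_1=0$ and $\delta\gamma_j=0$ for every $j$.
If $\delta\ne0$, then by \eqref{eq:b} this means that all $\gamma_j=0$ and $\sum_ja_j=0$.

For physical data, \eqref{eq:N} gives $m=b_1+\frac i2\delta\mathcal N$.
Exchanging $\kappa$ and $\ell$ reverses the sign of $\delta$, so one of the two choices has $|m|\ge\frac12|\delta|\mathcal N$.
If $|b_2|<2$, then $i\delta$ is real while $b_1$ is imaginary, and both choices satisfy this bound.

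Four modes are recovered from the normal form by
\begin{equation}\label{eq:inverse}
u_1=\kappa e^{-\theta_1}\tilde u_1,\qquad u_2=e^{-\theta_2}\tilde u_2,\qquad
v_3=e^{\theta_3}\tilde v_3,\qquad v_4=e^{\theta_4}\tilde v_4 ,
\end{equation}
where \eqref{eq:R} and \eqref{eq:theta} give $\theta_j$ from the initial data.
For physical data these are all four optical fields.
For complex data, repeat the construction with $(1,2,\kappa)$ and $(3,4,\ell)$ interchanged.
This leaves $m$ unchanged and recovers the other four modes in the same way.
We have proved the following.

\begin{theorem}\label{thm:nf}
Consider any solution of \eqref{eq:sys} on an interval or simply connected domain containing $0$.
Suppose that neither of the following holds:
\begin{enumerate}
\item[(a)] $b_2\ne\pm2$, $\sum_ja_j=0$ and $I_1=I_2=I_3=I_4$;
\item[(b)] $b_2=\pm2$ and $b_1=0$.
\end{enumerate}
Then $m\ne0$ for some labelling of the modes, and \eqref{eq:map} and \eqref{eq:tilde}, with all $w_j=1$, send the solution on its whole domain to a solution of the normal form \eqref{eq:nf}.

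If $b_2\ne\pm2$, every nonzero physical trajectory is transformed in this way for all real $z$, without relabelling, and one choice of $\kappa$ gives
\[
|m|\ge\tfrac12\,|b_2^2-4|^{1/2}\,\mathcal N .
\]
If $|b_2|<2$, either fixed choice of $\kappa$ serves for all these trajectories.
\end{theorem}

\subsection{Three-wave mixing and coherent couplers}

Consider the analogue of \eqref{eq:sys} with $n=3$ or $n=2$ modes.
These systems describe three-wave mixing with Kerr terms and the asymmetric coherent coupler, respectively.
Each is an instance of \eqref{eq:wsys}: take $w_j=1$ for $j\le n$, and $w_j=\omega_j=0$, $u_j=v_j=1$ for $j>n$.

Suppose $\ell:=\frac12\sum_{j,k\le n}a_{j,k}$ is nonzero, and put $\kappa=1/\ell$.
Then $S_{34}$ is constant, while $S_{12}$ and $\sum_j\omega_j$ both have derivative $2\ell(Y-X)$.
So $m$ is conserved.
By Sections~\ref{sec:cubic} and~\ref{sec:scale}, every trajectory with $m\ne0$ maps globally to the same system \eqref{eq:nf}.

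For the coupler, the image satisfies $\tilde u_3=\tilde u_4$ and $\tilde v_3=\tilde v_4$, so it is a trajectory of degenerate FWM.
A relation between these two systems was found in \cite{H2} on a generic chart, using a root of the quartic.
The present lift needs no root.

\section{Why the transformation cannot be canonical}\label{sec:nogo}

For FWM, \eqref{eq:map} gives $\bar I_1-\bar I_3=\ell\gamma_1-\kappa\gamma_3-\epsilon h_0$.
When $\delta\ne0$, the new power differences thus depend on the original energy.
A canonical transformation that respects the three phase symmetries would instead send level sets of the $\gamma_j$ to level sets of the $\tilde\gamma_j$.
It would then descend to a symplectic map of reduced phase spaces.
Here we rule out every algebraic map of that kind.

For fixed $\gamma_j$, the reduced space is the surface $\mathcal S=\{XY=P(\rho)\}$.
Its energy and its symplectic form are, up to an additive constant and a sign respectively,
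\[
h=X+Y-b_1\rho-b_2\rho^2,\qquad
\varpi=\frac{dX}{X}\wedge d\rho=dh\wedge\frac{d\rho}{y},\qquad y=X-Y .
\]
An energy level is the curve $y^2=F(\rho)$ with $b_0=h$.
Under $(\tilde u,\tilde v,\xi)=(4u,4v,-z/4)$, the normal form is \eqref{eq:sys} with $\omega_j=I_j-\frac14$, so that $b_1=1$ and $b_2=2$.
Let $\tilde{\mathcal S},\tilde h,\tilde\varpi$ denote the corresponding objects for this system, with any fixed $\tilde\gamma_j$.

Write $\Delta=g_2^3-27g_3^2$. By \eqref{eq:g}, the invariants are polynomials in $h$ with leading terms
\begin{equation}\label{eq:lead}
g_2=\tfrac43(b_2^2-3)h^2+\cdots,\qquad
g_3=\tfrac4{27}b_2(2b_2^2-9)h^3+\cdots,\qquad
\Delta=16(b_2^2-4)h^6+\cdots .
\end{equation}
For the normal form, $d_4=0$ and $d_3=4$, and the leading term of the discriminant comes from $-d_0d_2^3/4$. Thus
\begin{equation}\label{eq:leadnf}
\tilde g_2=\tfrac43\tilde h^2+\cdots,\qquad
\tilde g_3=-\tfrac8{27}\tilde h^3+\cdots,\qquad
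\tilde\Delta=-16\tilde h^5+\cdots .
\end{equation}
Assume $b_2\ne\pm2$.
All but finitely many levels of either system then have genus one.
Let $\Gamma(h)$ and $\tilde\Gamma(\tilde h)$ be the period lattices of $d\rho/y$ on these levels; their Weierstrass invariants are those above.

Suppose $\Psi$ is a holomorphic map from a nonempty connected open subset of $\mathcal S$ to $\tilde{\mathcal S}$, whose components are algebraic functions, and that
\begin{equation}\label{eq:canon}
\Psi^*\tilde\varpi=C\varpi,\qquad \tilde h\circ\Psi=r(h)
\end{equation}
for a constant $C\ne0$ and some function $r$.
Then $\Psi$ is generically a local isomorphism, so $r$ is nonconstant and algebraic.
The Zariski closure of the graph of $\Psi$ is a surface whose two projections have finite degrees, both at most some integer $M$.

Take any $h$ outside a finite set and any branch of $r$.
Over $(h,r(h))$ this surface contains a curve that covers each of the two energy levels with degree at most $M$.
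On that curve, \eqref{eq:canon} gives
\[
\frac{d\tilde\rho}{\tilde y}=\frac{C}{r_h}\,\frac{d\rho}{y},\qquad r_h=\frac{dr}{dh}.
\]
A map of degree at most $M$ from a compact Riemann surface to a torus has image of index at most $M$ in first homology.
Hence $(C/r_h)\Gamma(h)$ and $\tilde\Gamma(r(h))$ share a sublattice of index at most $M$ in each.

Let $\lambda$ denote the length of a shortest nonzero lattice vector.
We use two standard facts, which follow from the behaviour of the Eisenstein series on the modular fundamental domain \cite[Chapter~VII]{Serre}:
\begin{enumerate}
\item[(i)] $\lambda\max(|g_2|^{1/4},|g_3|^{1/6})$ lies between two positive absolute constants;
\item[(ii)] on any family of lattices, $g_2^3/\Delta$ is bounded if and only if $\mathrm{covolume}/\lambda^2$ is bounded.
\end{enumerate}
Passing to a sublattice of index at most $M$ multiplies both $\lambda$ and the covolume by factors between $1$ and $M$.

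Some branch of $r$ has a pole.
Suppose first that the pole is at a finite point $h_*$ and has rational order $\nu>0$.
By (i) and \eqref{eq:leadnf}, as $h\to h_*$,
\[
\lambda(\Gamma(h))\asymp|r_h|\,|r|^{-1/2}\asymp|h-h_*|^{-1-\nu/2},
\]
where $\asymp$ denotes equality up to bounded factors.
By (i) again, $\Delta(h)=O(|h-h_*|^{12+6\nu})$.
This is impossible for a polynomial of degree six.

The pole must therefore be at $h=\infty$.
There $g_2^3/\Delta$ is bounded by \eqref{eq:lead}, whereas $\tilde g_2^3/\tilde\Delta$ is unbounded by \eqref{eq:leadnf}.
By (ii), this contradicts the existence of the common sublattices.
Our third result follows.

\begin{theorem}\label{thm:nogo}
Let $b_2\ne\pm2$.
For any values of the $\gamma_j$ and $\tilde\gamma_j$, no algebraic map from $\mathcal S$ to $\tilde{\mathcal S}$, even a local branch of a multivalued one, both sends energy levels into energy levels and preserves the symplectic form up to a nonzero constant factor.
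\end{theorem}

Since $r$ was arbitrary, the obstruction persists if $z$ may be rescaled by an energy-dependent factor.

\section{Exact examples}

The following two cases illustrate the formulas and can be checked by hand.
No numerical computations were carried out for this paper.

\paragraph{Complete conversion.}
Take physical data with $|b_2|<2$, $b_1=0$, $|u_1|=|u_2|\ne0$, $|u_3|=|u_4|\ne0$ and $X/|X|=\kappa$.
With $\gamma=\gamma_1$, we find
\[
Q=b_2(\rho^2-\gamma^2),\qquad F=\delta^2(\rho^2-\gamma^2)^2,\qquad \rho'=\delta(\rho^2-\gamma^2).
\]
This is the hyperbolic-tangent orbit on which one pair of waves is converted entirely into the other.
The quartic has no simple root, so the normalisation of \cite{H1} is undefined.
Our construction has $m=-2\delta\gamma\ne0$, and \eqref{eq:map} gives
\[
\bar I_1=\bar I_2=\bar I_3=\bar I_4=-\bar\rho,\qquad
\bar\rho=-\frac{\delta}{2\gamma}(\rho^2-\gamma^2).
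\]
Then $\bar\rho'=2\delta\rho\bar\rho$, so $\bar\rho'^2=(m\bar\rho+2\bar\rho^2)^2-4\bar\rho^4$.
This is \eqref{eq:F} with $(b_1,b_2)=(m,2)$, as \eqref{eq:sum} predicts.
The conversion front becomes a $\operatorname{sech}^2$ pulse of the normal form.

\paragraph{Vanishing initial modes.}
Let all coefficients vanish and take $u_j=u$, $v_j=v$, with $u(0)=0$ and $v(0)=1$.
Then $F=1-4\rho^4$, $g_2=-4$, $g_3=0$ and $\delta=2i$. We obtain
\[
\tau_\pm=1\pm\frac i2z^2+\frac{z^4}{24}+\cdots,\qquad \sigma=z+\frac{z^5}{60}+\cdots .
\]
Theorem~\ref{thm:sol} gives $u=\sigma/\sqrt{\tau_+\tau_-}=z-\frac3{20}z^5+\cdots$.
This agrees with the direct expansion of $u'=v^3$, $v'=-u^3$.

\section{Discussion}

The normal form has $\delta=0$ and all $\Lambda_j=0$.
For it, \eqref{eq:sol} reduces to $N_j/\tau_+$, so all its solutions are meromorphic, including the nongeneric ones.
The branching of the original envelopes is carried by the gauge in \eqref{eq:inverse}.

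In general this gauge cannot be replaced by algebraic operations.
For $\delta\ne0$, the exponent of $u_j$ at a zero of $\tau_+$ on a generic trajectory is $-\frac12-\Lambda_j/\delta$, in agreement with \cite[Section~8]{H1}.
If $\Lambda_j/\delta$ is not rational, $u_j$ has infinitely many branches and is not algebraic over the meromorphic functions of $z$.

Two limitations remain.
First, the gauge need not be a pure phase, and the normal-form image of a physical trajectory is in general complex.
Second, the substitution does not apply in cases (a) and (b) of Theorem~\ref{thm:nf}, although Theorem~\ref{thm:sol} solves both.
Case (a) contains no nonzero physical field, and the local construction of \cite{H1} is available there when the curve is nonsingular.
In case (b), $F$ has degree at most two and the powers are elementary functions.

\section{Conclusion}

The parameter-free normal form of continuous-wave FWM can be reached globally by a cubic substitution and a gauge.
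For $b_2\ne\pm2$, this covers every nonzero physical field, whatever the root structure of its quartic, and no algebraic alternative is canonical on the reduced phase space.
The envelopes themselves are given for all coefficients and initial data by \eqref{eq:sol}, whose ingredients are everywhere convergent series with explicit coefficients.

\end{document}
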